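\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}
\newcommand{\JJ}{\mathbf J}
\newcommand{\nn}{\mathbf n}
\newcommand{\bb}{\mathrm b}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title[Sharp stability threshold for transonic jets]
{The sharp stability threshold for transonic jets with rarefaction waves of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L50, 35L65, 35Q31, 35R35, 76J20}
\keywords{Steady Euler equations, rarefaction wave, free boundary, vacuum, front tracking, Glimm functional, relative energy}

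\begin{document}

\begin{abstract}
A steady supersonic stream leaving a convex corner into still gas of lower pressure $\bar p$ expands through a rarefaction wave and is bounded by a free streamline. For the full Euler system with any adiabatic exponent $\gamma>1$, we prove that this pattern is globally stable for every $\bar p>0$, whatever the turning angle, under $BV$ perturbations of the incoming flow of size $\eps_0\bar p^{(\gamma-1)/(2\gamma)}$. The constant $\eps_0$, and the constants in the estimates for the velocity and the free boundary, do not depend on $\bar p$. The threshold is optimal up to a constant factor as $\bar p\to0$: above it there are Lipschitz data for which no entropy solution of locally bounded variation stays close to the unperturbed flow in velocity and entropy. In particular, the expansion into vacuum is unstable in this sense.
\end{abstract}

\maketitle
\tableofcontents

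\section{Introduction}

We consider a plane steady supersonic stream which passes a convex corner and meets still gas of lower pressure $\bar p$. The stream expands through a centered rarefaction wave, and a characteristic discontinuity separates it from the still gas. Ding and Yuan \cite{DY} proved that this pattern persists under small $BV$ perturbations of the incoming flow, provided $\bar p$ exceeds a certain number $p_*>0$. We remove this restriction, and we determine up to a constant factor how large the perturbation may be.

The state $U=(\uu,p,\rho)$ of a polytropic gas satisfies
\begin{equation}\label{euler}
\dv(\rho\uu)=0,\qquad \dv(\rho\uu\otimes\uu)+\nabla p=0,\qquad \dv(\rho B\uu)=0,
\end{equation}
where $B=\frac12|\uu|^2+\frac{c^2}{\gamma-1}$, $c^2=\gamma p/\rho$ and $\gamma>1$. We abbreviate \eqref{euler} as $\dv\mathcal F(U)=0$. We write points as $z=x+iy=re^{i\varphi}$ and the velocity as $\uu=u+iv=qe^{i\theta}$. For a supersonic state, $M=q/c$ is the Mach number, $\mu=\arcsin(1/M)$ is the Mach angle, and
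\[
\nu=\sqrt{\tfrac{\gamma+1}{\gamma-1}}\arctan\sqrt{\tfrac{\gamma-1}{\gamma+1}(M^2-1)}-\arctan\sqrt{M^2-1}
\]
is the Prandtl--Meyer angle. The corner is the origin $O$. The incoming flow $U_0(y)$ is prescribed on $\{x=0,\ y>0\}$ and is close to a constant state $U_+=(u_+,0,p_+,\rho_+)$ with $u_+>c_+$. We choose units so that $p_+=\rho_+=1$, and put
\[
\kappa=\frac{\gamma-1}{2\gamma},\qquad \ell=\log p,\qquad \bar\ell=\log\bar p,\qquad S=\log(p\rho^{-\gamma}).
\]

The unperturbed flow is classical \cite{CF}. Let $U^*(\ell)$ be the state with pressure $e^\ell$, $S=0$, $B=B_+$ and $\theta+\nu=\nu_+$. Its angle $\theta+\mu$ is an increasing function $\Phi(\ell)$. For $0\le\bar p\le1$ the \emph{background solution} is $U_\bb=U^*(\ell_\bb(\varphi))$, where
\[
\ell_\bb(\varphi)=\begin{cases}0,&\varphi\ge\Phi(0),\\ \Phi^{-1}(\varphi),&\Phi(\bar\ell)<\varphi<\Phi(0),\\ \bar\ell,&\varphi\le\Phi(\bar\ell).\end{cases}
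\]
Its free boundary is the ray $\varphi=\theta_-$, where $\theta_-$ is the flow angle of $U^*(\bar\ell)$. For comparison purposes we use the same formula for $U_\bb$ below this ray. When $\bar p=0$ we take limits as $\bar\ell\to-\infty$.

The angle $\theta_-$ may be less than $-\pi/2$, so the free boundary need not be a graph over the $x$-axis. We work in the sector
\[
\Sigma=\{r>0,\ \theta_--\tfrac\pi4<\varphi<\tfrac\pi2\}
\]
of the Riemann surface of $\log z$, and seek the free boundary in the form
\[
\mathcal C=\{e^{i\theta_-}(\xi+ig(\xi)):\xi\ge0\},\qquad g(0)=0,\quad |g'|\le\tfrac12 .
\]
The flow domain $\Omega_g$ is the part of $\Sigma$ between $\mathcal C$ and the half-line $\varphi=\pi/2$. If $\theta_->-\pi$ and $g'$ is small, it is an ordinary plane domain. The inequality $\theta_->-\pi$ always holds when $\gamma\ge5/4$. The Riemann surface only serves to treat all $\gamma$ at once.

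\begin{definition}\label{def}
Let $g$ be Lipschitz as above, and let $U\in L^\infty(\Omega_g)$ have $p,\rho>0$ and $S\in L^\infty$. Extend $U$ to $\Sigma$ by $\uu=0$, $p=\bar p$, $\rho=0$, $S=0$. Then $(U,g)$ is an \emph{entropy solution} if
\[
\int_\Sigma\mathcal F(U)\nabla\psi+\int_0^\infty\mathcal F(U_0)e_1\,\psi(0,y)\dd y=0,\qquad
\int_\Sigma\rho S\,\uu\cdot\nabla\psi+\int_0^\infty\rho_0S_0u_0\,\psi(0,y)\dd y\le0
\]
for all Lipschitz $\psi\ge0$ with compact support in $\Sigma\cup\{r>0,\ \varphi=\pi/2\}$.
\end{definition}

The density of the still gas does not enter the fluxes, so nothing is lost by setting it to zero. The definition contains the conditions that $\mathcal C$ is a streamline and that $p=\bar p$ on it. We measure the perturbation by
\[
\|U_0-U_+\|_{BV}=\sup_{y>0}|U_0(y)-U_+|+\TV U_0 .
\]
The role of the lines $x=\mathrm{const}$ is played by the curves $\Gamma_t=\{z\in\Sigma: z\cdot\uu_\bb=t\}$, which are orthogonal to the background streamlines.

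\begin{theorem}\label{T1}
There are $\eps_0,C_0>0$, depending only on $\gamma$ and $U_+$, with the following property. If
\begin{equation}\label{small}
0<\bar p\le1,\qquad \|U_0-U_+\|_{BV}\le\eps\le\eps_0\,\bar p^{\,\kappa},
\end{equation}
then there is an entropy solution $(U,g)$ with $U\in BV_{\rm loc}(\Sigma)$ such that:
\begin{enumerate}
\item[(a)] $|g'|\le C_0\eps$, and almost everywhere in $\Omega_g$
\[
|\uu-\uu_\bb|\le C_0\eps,\qquad |\log(p/p_\bb)|+|S|\le C_0\,\eps\,p_\bb^{-\kappa}.
\]
\item[(b)] For almost every $t>0$,
\[
\big|\TV_{\Gamma_t}p-(1-\bar p)\big|+\TV_{\Gamma_t\cap\Omega_g}(\theta+\nu,\,B)+\bar p^{\,\kappa}\,\TV_{\Gamma_t\cap\Omega_g}S\le C_0\eps .
\]
\item[(c)] For all $\lambda>0$, with a constant $C_{\bar p}$ depending also on $\bar p$,
\[
\frac1{\lambda^2}\int_{\Omega_g\cap\{r<\lambda\}}|U-U_\bb|^2\le\frac{C_{\bar p}}\lambda\int_0^{C_0\lambda}|U_0-U_+|^2\dd y .
\]
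If $U_0(y)\to U_+$ as $y\to\infty$, both sides tend to zero as $\lambda\to\infty$, and $g(\xi)/\xi\to0$ as $\xi\to\infty$.
\end{enumerate}
\end{theorem}

Condition \eqref{small} cannot be relaxed, even if one asks for much less than (a).

\begin{theorem}\label{T2}
There are $\eta_0,\eps_1,C_1>0$, depending only on $\gamma$ and $U_+$, with the following property. Let
\[
K\ge1,\qquad 0<\eps\le\eps_1,\qquad \bar p\ge0,\qquad \eps\ge C_1e^{K/2}\,\bar p^{\,\kappa}.
\]
Then there are Lipschitz data $U_0$ with $\|U_0-U_+\|_{BV}\le\eps$ for which no entropy solution with $U\in BV_{\rm loc}(\Sigma)$ satisfies
\begin{equation}\label{class}
|\uu-\uu_\bb|\le\eta_0,\qquad -1\le S\le K\qquad\text{a.e. in }\Omega_g .
\end{equation}
These data have $S_0\equiv0$ and $B_0\equiv B_+$, and equal $U_+$ outside a compact subset of $(0,1)$.
\end{theorem}

Let $\eps^*(\bar p)$ be the supremum of those $\eps$ for which all data of size at most $\eps$ have a $BV_{\rm loc}$ entropy solution satisfying \eqref{class} with $K=1$. The two theorems give
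\[
C^{-1}\bar p^{\frac{\gamma-1}{2\gamma}}\le\eps^*(\bar p)\le C\,\bar p^{\frac{\gamma-1}{2\gamma}}\quad\text{for small }\bar p>0,\qquad \eps^*(0)=0 .
\]
Thus the admissible perturbations are those that are small compared with the sound speed behind the rarefaction wave. We do not prove uniqueness for general $BV$ data. Nor do we decide whether solutions violating \eqref{class} exist above the threshold.

We turn to earlier work. Jets without a strong acoustic wave were studied by Chen, Kukreja and Yuan \cite{CKY1,CKY2}, and jets with a strong shock by Kukreja, Yuan and Zhao \cite{KYZ}. The closest result is that of Ding and Yuan \cite{DY}. There $p_*$ is chosen so that $u_\bb>c_\bb$, which makes $x$ a time variable; the constants depend on the background, and the perturbation is also assumed small in $L^1$. Strong rarefaction waves along bending walls were treated by Zhang \cite{Zh} and by Chen, Kuang and Zhang \cite{CKZ}. Lewicka \cite{Le} developed a theory of the Cauchy problem near a fixed strong rarefaction wave of a strictly hyperbolic system. These $BV$ results concern a fixed background away from vacuum.

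At vacuum, Glimm's interaction estimates degenerate \cite{LS}, and shocks running into thin gas have long been known to strengthen \cite{Sa}. There are positive results in other settings. Chen and Chen \cite{CC} proved stability of isentropic rarefaction waves with vacuum in relative entropy. Jia and Luo \cite{JL} obtained local structural stability for smooth unsteady isentropic flow. Lai \cite{La}, and Pandey and Raja Sekhar \cite{PR}, constructed continuous steady flows with vacuum in divergent ducts, for $C^1$-small perturbations. Theorem \ref{T2} is consistent with these results, since its data are not small in $C^1$ and its conclusion is pointwise.

Theorem \ref{T1} is proved by front tracking with a Glimm functional \cite{Gl,Br}. We measure acoustic waves by the jump of $\log p$. The interaction estimates are then uniform up to vacuum, and the error of a simplified Riemann solver is a rotation of the velocity, so no non-physical fronts are needed. Discarding waves of high generation and recomputing the states goes back to Risebro \cite{Ri}. Weights growing exponentially along a rarefaction wave appear in \cite{Zh,Le,DY}. Ours depend only on the local pressure and grow at the exact rate at which waves are amplified.

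For Theorem \ref{T2} we construct a small compression wave that focuses deep inside the fan, and compare an arbitrary solution with it by the relative entropy method of Dafermos and DiPerna \cite{Da,Di}. The favorable sign of rarefaction waves in that method is known for unsteady flow \cite{CFL,FKV}. Comparing a solution separately with the two sides of a jump is an idea taken from \cite{LV}.

In \S\ref{S2} we describe the waves and their interactions. The approximate solutions are defined in \S\ref{S3} and estimated in \S\ref{S4}. Parts (a) and (b) of Theorem \ref{T1} are proved in \S\ref{S5}, part (c) in \S\ref{S6}, and Theorem \ref{T2} in \S\ref{S7}.

\section{Elementary Waves and Background Solutions}\label{S2}

The constants $C$, and those implied by $O(\cdot)$ and $\simeq$, depend only on $\gamma$ and $U_+$. Constants $C_{\bar p}$ may also depend on $\bar p$. ``Above'' means on the left when looking downstream, and $[\,\cdot\,]$ is the upper value minus the lower value. Angles are real numbers and are not reduced modulo $2\pi$.

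\subsection{Wave curves}
We describe a state by $(\theta,\ell,S,b)$, where $b=\log(B/B_+)$. Since $c=\sqrt\gamma\,e^{\kappa\ell+S/(2\gamma)}$,
\[
M^2=\Big(M_+^2+\frac2{\gamma-1}\Big)e^{-2\zeta}-\frac2{\gamma-1},\qquad \zeta:=\kappa\ell+\frac S{2\gamma}-\frac b2 .
\]
So $\mu$, $\nu$ and $f:=\gamma^{-1}\sin\mu\cos\mu$ are functions of $\zeta$. Fix $\zeta_0>0$ such that $M>1$ for $\zeta\le2\zeta_0$. In this section all states have $\zeta\le\zeta_0$, and no lower bound on $\zeta$ is assumed. The quantities $e^{-\zeta}\mu$ and $e^{-\zeta}f$ are smooth positive functions of $e^\zeta$ on the closed interval $[0,e^{2\zeta_0}]$. We have
\begin{equation}\label{f}
\nu'=-f/\kappa,\qquad f\simeq\mu\simeq\mu'\simeq e^\zeta,\qquad f'/f=1+O(e^\zeta),\qquad f''=O(f).
\end{equation}

The characteristic directions of the families $1,2,3$ are $\theta-\mu$, $\theta$, $\theta+\mu$. The gas crosses a $1$-wave from below and a $3$-wave from above. We parametrize these acoustic waves by
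$\alpha=\log(p_{\rm upstream}/p_{\rm downstream})$. Thus $\alpha>0$ for rarefactions and $\alpha<0$ for shocks. A $2$-wave has a parameter $\alpha=(\alpha',\alpha'')\in\mathbb R^2$. In all cases $|\alpha|$ is the \emph{strength}. The Prandtl--Meyer and oblique shock relations \cite{CF} give
\begin{equation}\label{jumps}
\begin{array}{c|cccc}
 &[\ell]&[S]&[b]&[\theta]\\ \hline
1\text{-wave}&-\alpha&h(\alpha)&0&G(\alpha,\zeta^-)\\
2\text{-wave}&0&\alpha'&\alpha''&0\\
3\text{-wave}&\alpha&-h(\alpha)&0&G(\alpha,\zeta^+)
\end{array}
\end{equation}
where $\zeta^-$ and $\zeta^+$ belong to the lower and upper states. For $\alpha\ge0$, we have $h=0$ and $G=\int_0^\alpha f(\zeta-\kappa a)\dd a$. For $\alpha<0$, with $P=e^{-\alpha}$,
\[
h=\log P-\gamma\log\frac{(\gamma+1)P+\gamma-1}{(\gamma-1)P+\gamma+1},\qquad
\tan G=-\frac{P-1}{\gamma M^2-P+1}\sqrt{\frac{2\gamma M^2}{(\gamma+1)P+\gamma-1}-1}.
\]
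The function $h$ is $C^2$, and $h(0)=h'(0)=0$. For small $\alpha$ of either fixed sign, $e^{-\zeta}G$ is a smooth function of $(\alpha,e^\zeta)$ up to $\alpha=0$ and $e^\zeta=0$. Hence
\begin{equation}\label{G}
G(\alpha,\zeta)=\alpha f(\zeta)+\alpha^2G_2(\alpha,\zeta),
\end{equation}
where, on each side of $\alpha=0$, the function $G_2$ and its derivatives up to order two are $O(f)$.

Each wave is given a \emph{direction}. For a $2$-wave it is $\theta$. For a shock it is the angle of the shock line, namely $\theta\mp\arcsin(M_n/M)$ in the upstream state, with $2\gamma M_n^2=(\gamma+1)P+\gamma-1$. For a rarefaction it is the angle $\theta\mp\mu$ of the upper state. In terms of either adjacent state, a $1$- or $3$-wave therefore has direction
\begin{equation}\label{dir}
\theta\mp\mu\,(1+O(\alpha)).
\end{equation}

Two adjacent waves are \emph{approaching} if the lower one has the larger family, or if both have the same family $1$ or $3$ and at least one is a shock.

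\begin{lemma}\label{Lapp}
If the lower of two adjacent small waves has the larger direction, then they are approaching.
\end{lemma}

\begin{proof}
If the lower wave has the smaller family, apply \eqref{dir} to the common state. Adjacent $2$-waves are parallel. Finally, $\theta-\mu$ increases upward across a $1$-rarefaction, and $\theta+\mu$ increases upward across a $3$-rarefaction.
\end{proof}

\subsection{Background solutions}
Along $U^*(\ell)$ we have $\mathrm d\theta=f\dd\ell$ and $\mathrm dq=-qf\tan\mu\dd\ell$. Thus
\begin{equation}\label{Phi}
\frac{\mathrm d\uu}{\mathrm d\ell}=\frac{qf}{\cos\mu}\,ie^{i\Phi},\qquad \Phi'=f+\kappa\mu'\simeq e^{\kappa\ell}.
\end{equation}
It follows that $\uu_\bb,c_\bb,p_\bb$ are Lipschitz in $\varphi$, uniformly in $\bar p\in[0,1]$. With $e_\varphi=ie^{i\varphi}$, inside the fan
\begin{equation}\label{fan}
\uu_\bb\cdot e_\varphi=-c_\bb,\qquad \nabla\uu_\bb=(\dv\uu_\bb)\,e_\varphi\otimes e_\varphi,\qquad \dv\uu_\bb>0 .
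\end{equation}
Consequently $T(z)=z\cdot\uu_\bb$ satisfies $\nabla T=\uu_\bb$. This function is positive in $\Sigma$, vanishes on $\varphi=\pi/2$, and is homogeneous of degree one. We use it as time. Each curve $\Gamma_t=\{T=t\}$ is parametrized by $\varphi$, which increases upward.

\subsection{Interaction of waves}
Let $\alpha,\beta$ be approaching waves between a lower state $U^-$ and an upper state $U^+$. Put $m=|\alpha|+|\beta|$. Let $\hat\sigma_i$ be the sum of the incoming parameters of family $i$, which is zero if that family is absent. For $d\in\mathbb R$ define outgoing waves, from bottom to top, by
\begin{equation}\label{out}
\sigma_1=\hat\sigma_1+d,\qquad \sigma_2=\big([S]-h(\sigma_1)+h(\sigma_3),\,[b]\big),\qquad \sigma_3=\hat\sigma_3+d .
\end{equation}
Here the jumps are those between $U^-$ and $U^+$. By \eqref{jumps}, these waves reproduce $[\ell]$, $[S]$ and $[b]$ exactly, for every $d$. The only error is the angle
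\[
\omega(d)=[\theta]-G(\sigma_1,\zeta^-)-G(\sigma_3,\zeta^+).
\]

\begin{lemma}\label{Lint}
Let $m\le C^{-1}$. Then $|\omega(0)|\le Cf|\alpha||\beta|$, and $\omega$ has a zero $d_0$ with $|d_0|\le C|\alpha||\beta|$. For $d\in\{0,d_0\}$ we have $|\sigma_2-\hat\sigma_2|\le C|\alpha||\beta|$. If the two families differ, then $|\sigma_2-\hat\sigma_2|\le Cm|d|$. If the families are $1$ and $3$, then
\begin{equation}\label{amp}
d_0=\kappa\,\frac{f'}f(\zeta^-)\,\alpha\beta+O(m|\alpha||\beta|).
\end{equation}
\end{lemma}

\begin{proof}
Each wave changes $\zeta$ by at most $C$ times its strength. By \eqref{G}, $\partial_\zeta G=O(f\alpha)$, and $\partial_\alpha G$ is Lipschitz in $\alpha$ with constant $Cf$. The latter gives $G(\alpha+\beta,\zeta)-G(\alpha,\zeta)-G(\beta,\zeta)=O(f\alpha\beta)$. These facts prove the bound on $\omega(0)$. For $|d|\le m$ we have $\omega'(d)=-2f(1+O(m))$. So there is a zero $d_0=\frac{\omega(0)}{2f}(1+O(m))$.

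If $d=0$ and the families differ, then $\sigma_2=\hat\sigma_2$. If $d=0$ and they agree, then $|\sigma_2|=|h(\alpha)+h(\beta)-h(\alpha+\beta)|\le C|\alpha\beta|$. Also $|\partial_d\sigma_2|\le Cm$. This proves the bounds on $\sigma_2$.

Finally let $\alpha$ be a $1$-wave, $\beta$ a $3$-wave, and $\zeta^0$ the value of $\zeta$ between them. Then $\zeta^0-\zeta^-=\kappa\beta+O(\beta^2)$ and $\zeta^0-\zeta^+=\kappa\alpha+O(\alpha^2)$. Therefore
\[
\omega(0)=G(\alpha,\zeta^0)-G(\alpha,\zeta^-)+G(\beta,\zeta^0)-G(\beta,\zeta^+)=2\kappa f'\alpha\beta+O(fm\alpha\beta),
\]
which gives \eqref{amp}.
\end{proof}

\section{Construction of Approximate Solutions}\label{S3}

In \S\S\ref{S3}--\ref{S5} we assume \eqref{small} with $\eps>0$. We fix a small $\delta>0$ and an integer $N\ge1$. We first describe how the waves change, without reference to their positions.

\subsection{Riemann solvers}
A \emph{configuration} consists of a top state and a finite ordered list of waves below it, called \emph{fronts}. The other states are then determined by \eqref{jumps}, and we require the lowest one to have pressure $\bar p$. Each front has a \emph{generation} $n\ge0$ and is either \emph{strong} or \emph{weak}. A newly created rarefaction is always split into finitely many fronts of strength at most $\delta$. Existing fronts are never split, and waves of zero strength are omitted.

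Choose piecewise constant $U_0^\delta$ with finitely many jumps, such that $\|U_0^\delta-U_+\|_{BV}\le\eps$ and $U_0^\delta\to U_0$ in $L^1_{\rm loc}$ as $\delta\to0$. The initial configuration has top state $U_0^\delta(+\infty)$. From top to bottom it contains:
\begin{itemize}
\item the waves solving the Riemann problems at the jumps of $U_0^\delta$;
\item a $3$-wave with parameter $\log p_0^\delta(0+)$, below which the pressure is $1$;
\item $3$-rarefactions numbered $j=0,\dots,J-1$, each of strength $s^0=|\bar\ell|/J\le\delta$ (with $J=0$ if $\bar p=1$).
\end{itemize}
The fronts in the last group are strong. All others are weak, and their total strength is $O(\eps)$. All initial fronts have generation $0$. A configuration may be changed by two kinds of \emph{moves}.

\smallskip
\emph{Reflection.} If the lowest front is a $1$-front $\alpha$, it is replaced by a new weak $3$-wave with parameter $-\alpha$ and the same generation. The lowest pressure remains $\bar p$.

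\smallskip
\emph{Collision.} Two adjacent approaching fronts are replaced by the waves \eqref{out}. Let $n$ be the larger of their generations. If $n<N$ we take $d=d_0$; this is the accurate solver. If $n\ge N$ we take $d=0$; this is the simplified solver. The simplified solver adds $\omega(0)$ to the angle $\theta$ of all lower states. It leaves their values of $\ell,S,b$, and the parameters of all other fronts, unchanged.

If the incoming families differ, each incoming front continues as the outgoing front of its family. If two weak fronts of the same family collide, one of least generation continues and the other disappears. If a strong front collides with a $3$-shock, the strong front continues when $\sigma_3>0$ and the shock continues when $\sigma_3<0$; a front that does not continue disappears. All other outgoing waves are new, weak, and of generation $n+1$.

\begin{lemma}\label{Lfin}
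Every sequence of moves is finite.
\end{lemma}

\begin{proof}
Two given fronts collide at most once. Indeed, afterwards either one has disappeared, or the one of smaller family is below the other and stays there. A $1$-front is reflected at most once, and this creates only $3$-fronts. So there are finitely many fronts of generation $0$. If there are finitely many of generation at most $n$, they have finitely many collisions, and so there are finitely many of generation $n+1$.

The simplified solver creates only $2$-fronts, and only when two acoustic fronts of the same family collide. Hence acoustic fronts have generation at most $N$, and $2$-fronts at most $N+1$.
\end{proof}

\subsection{Approximate solutions}\label{S32}
The fronts of the first group start at the jumps of $U_0^\delta$. The other fronts and the free boundary start at $O$. As $t=T(z)$ increases, each front travels along a straight line in its direction. The boundary travels in the direction $\theta$ of the lowest state.

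When two adjacent fronts are at the same point and the lower has the larger direction, we perform a collision. This is allowed by Lemma \ref{Lapp}. When the lowest front is a $1$-front lying on the boundary, we perform a reflection. If several moves are called for at one time, including $t=0$, we perform them one after another until none is called for. By Lemma \ref{Lfin} this process stops. The order of the fronts along $\Gamma_t$ thus agrees with their order in the list, although some may coincide.

This defines a piecewise constant function $U^{\delta}$ and a polygonal boundary $g^\delta$. The construction continues as long as Lemma \ref{Lint} applies and the fronts and the boundary cross the curves $\Gamma_t$ transversally. Both conditions are verified in the next section.

\section{Monotonicity of the Glimm Functional}\label{S4}

\subsection{The functional}
Put $\Lambda=\eps\bar p^{-\kappa}\le\eps_0$ and $\chi(a)=e^{\kappa a}/(1+e^{\kappa a})$. For a parameter $\ell_*\in[\bar\ell,0]$ define
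\[
W(\ell)=\exp\big\{\kappa(\ell-\bar\ell)+K_1e^{\kappa\ell}+\chi(\ell-\bar\ell)+\chi(\ell-\ell_*)\big\},\qquad
D(\ell)=\chi'(\ell-\bar\ell)+\chi'(\ell-\ell_*).
\]
The constants $K_0,K_1,K_2$ will depend only on $\gamma$ and $U_+$. On $[\bar\ell-1,1]$ the first two derivatives of $\log W$ are bounded, and
\begin{equation}\label{W}
\begin{gathered}
W\simeq e^{\kappa(\ell-\bar\ell)},\qquad (\log W)'=\kappa+\kappa K_1e^{\kappa\ell}+D,\qquad WD\ge C^{-1},\\
WD\ge C^{-1}e^{\kappa(\ell_*-\bar\ell)}\quad\text{if }\ell\ge\ell_*-1 .
\end{gathered}
\end{equation}
The term $\kappa(\ell-\bar\ell)$ compensates the amplification \eqref{amp}. The other terms are bounded and provide a strict gain.

A weak front $\alpha$ of family $i$ and generation $n$, with pressure $e^\ell$ just below it, has the weighted strength
\[
\|\alpha\|=a_i\,2^n\,W(\ell)\,|\alpha|,\qquad a_1=1,\quad a_2=K_2,\quad a_3=\tfrac12 .
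\]
Set
\[
L=\sum\|\alpha\|,\qquad Q=\sum\|\alpha\|\,\|\beta\|,\qquad F=L+K_0Q .
\]
The first sum is over all weak fronts. The second is over all pairs of weak fronts in which the lower has the larger family, or both have the same family $1$ or $3$. A move does not change the weighted strength of any front that is not involved in it. Initially $F\le C\Lambda$.

\subsection{Decrease of the functional}
For a collision put $I=|\alpha||\beta|$, and for a reflection put $I=|\alpha|$. Let $n$ be the largest incoming generation, and let $e^\ell$ be the pressure just below the incoming fronts. We write $\Delta$ for the change caused by the move.

\begin{proposition}\label{PG}
One can choose $K_0,K_1,K_2,\eps_0$ so that, for all sufficiently small $\delta$, the following holds along every sequence of moves and for every $\ell_*$.
\begin{enumerate}
\item[(i)] The weak fronts have total strength at most $C\Lambda$. All states satisfy $\bar\ell-C\Lambda\le\ell\le C\Lambda$ and $|S|+|b|\le C\Lambda$.
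\item[(ii)] Every rarefaction front has strength at most $C_{\bar p}\delta\le\eps$.
\item[(iii)] Every move satisfies $\Delta F\le-C^{-1}2^nI$. If it changes the strength of a strong front by $\Delta s$, then also $\Delta F\le-C^{-1}W(\ell)D(\ell)|\Delta s|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statements (i) and (ii) hold initially. Assume that all three statements hold before a given move, so that $L\le F\le C\Lambda$. Let $m$ be the total incoming strength, and write $W=W(\ell)$, $D=D(\ell)$. By (ii) and \eqref{W},
\begin{equation}\label{mD}
Wm\le C\Lambda,\qquad\text{hence}\qquad m\le C\Lambda D .
\end{equation}
For small $\eps_0$, Lemma \ref{Lint} applies and the new states have $\log p\in[\bar\ell-1,1]$.

For each family take the positive part of the outgoing minus the incoming weighted strength of weak fronts. Let $X$ be the sum of these three numbers. Whether an outside front forms a pair in $Q$ with a weak front involved in the move depends only on its side and on the two families. The only pairs among outgoing fronts are pieces of a new rarefaction. Therefore
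\begin{equation}\label{dQ}
\Delta Q\le(L+X)X-\|\alpha\|\,\|\beta\|,
\end{equation}
where the last term is present only when two weak fronts collide.

In the first three cases a weak front $\alpha$ collides with a strong front $s$. Let $Y$ be the loss of weighted strength of $\alpha$. We shall show that
\begin{equation}\label{XY}
X\le Y/4,\qquad Y\ge C^{-1}2^nWD\,(|\alpha|s+|\Delta s|).
\end{equation}

\smallskip\noindent\emph{Case 1: $\alpha$ is a $1$-front.}
By \eqref{amp} and \eqref{f}, either solver multiplies $|\alpha|$ by at most $1+\kappa s(1+Ce^{\kappa\ell})+Cms$. We choose $K_1$ larger than the constant in front of $e^{\kappa\ell}$. The weight changes from $W(\ell+s)$ to $W(\ell)$. By \eqref{W}, $\|\alpha\|$ is multiplied by at most $1-Ds+Cms$. So \eqref{mD} gives $Y\ge\frac12 2^nWD|\alpha|s$. The only new wave is a $2$-wave of strength $O(m|\alpha|s)$. Hence $X\le CK_22^nWm|\alpha|s\le Y/4$, again by \eqref{mD}. Finally $|\Delta s|\le C|\alpha|s$.

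\smallskip\noindent\emph{Case 2: $\alpha$ is a $2$-front.}
Its strength is multiplied by $1+O(ms)$. Its weight changes from $W(\ell+s)$ to $W(\ell-d)$, where $|d|\le C|\alpha|s$. Hence $Y\ge\frac\kappa2K_22^nW|\alpha|s$. The new $1$-wave gives $X\le2^{n+2}W|d|$. This is at most $Y/4$ once $K_2\ge1$ is large in terms of the constant in Lemma \ref{Lint}. Again $|\Delta s|\le C|\alpha|s$.

\smallskip\noindent\emph{Case 3: $\alpha$ is a $3$-shock.}
Put $m_0=\min\{|\alpha|,s\}$, so that $|\alpha|s\le mm_0$. If the shock continues, its strength is at most $|\alpha|-m_0+C|\alpha|s$ and its weight is multiplied by $1+O(s)$. Whether or not it continues, $Y\ge\frac142^nWm_0$. The new waves give $X\le CK_22^nWmm_0\le Y/4$. Also $|\Delta s|\le2m_0$.

\smallskip
This proves \eqref{XY}. In these cases $\Delta L\le X-Y$. If $K_0L\le\frac1{12}$, then \eqref{dQ} gives $\Delta F\le-Y/2$, and (iii) follows.

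\smallskip\noindent\emph{Case 4: two weak fronts collide.}
By Lemma \ref{Lint}, the outgoing parameters differ from $\hat\sigma_i$ by $O(I)$. The weight attached to $\alpha$ changes by a factor $1+O(|\beta|)$, and that attached to $\beta$ by a factor $1+O(|\alpha|)$. No continuing front increases its generation, and in a merger the smaller generation is kept. Thus
\[
\Delta L\le X\le C2^nWI\le C\|\alpha\|\,\|\beta\|,
\]
with $C$ independent of $K_0$. By \eqref{dQ}, $\Delta F\le(C+CK_0L-K_0)\|\alpha\|\|\beta\|$. We choose $K_0$ large and then $\eps_0$ small. This gives $\Delta F\le-\|\alpha\|\|\beta\|\le-C^{-1}2^nI$.

\smallskip\noindent\emph{Case 5: reflection.}
Since $a_3=a_1/2$, we have $X\le\frac23\|\alpha\|$ and $\Delta L\le-\frac13\|\alpha\|$. With $K_0L\le\frac1{12}$ we get $\Delta F\le-\frac16\|\alpha\|$.

\smallskip
So (iii) holds, and $L\le C\Lambda$ after the move. Since $W\ge C^{-1}$, the weak fronts have total strength at most $C\Lambda$. Across a strong front, $S$ and $b$ are constant and $\ell$ increases upward. The top state and the lowest pressure never change. This proves (i). It also shows that the total strength of all fronts is at most $|\bar\ell|+C\Lambda$.

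It remains to prove (ii). If a collision within one family produces a rarefaction of that family, then one incoming front was a rarefaction at least as strong. So each rarefaction front can be traced back to one created with strength at most $\delta$. Along the way its strength grows only when it meets a front $\beta$ of another family, and then by a factor at most $1+C|\beta|$.

For a traced $1$-front let $A$ be the total strength of the $2$- and $3$-fronts below it. For a traced $3$-front let $A$ be that of the $1$- and $2$-fronts above it. At creation $A\le|\bar\ell|+1$. Each meeting with such a $\beta$ lowers $A$ by $|\beta|$. Any other move raises $A$ by at most $CI$, and $\sum I\le C\Lambda$ by (iii). Hence $\sum|\beta|\le|\bar\ell|+2$, and (ii) holds with $C_{\bar p}=e^{C(|\bar\ell|+2)}$.
\end{proof}

\subsection{Uniform estimates and location of the fronts}
The quantity $\theta+\nu$ is constant across $3$-rarefactions. Across a weak front, $\theta+\nu$ and $p$ jump by $O(e^{\kappa\ell}|\alpha|)$, and $\sum e^{\kappa\ell}|\alpha|\le C\bar p^{\,\kappa}L\le C\eps$. No move changes the total variation of $b$. The pressure increases upward across strong fronts. So every configuration satisfies
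\begin{equation}\label{TV}
|\TV p-(1-\bar p)|+\TV(\theta+\nu,\,b)+\bar p^{\,\kappa}\TV S\le C\eps,\qquad |\theta+\nu-\nu_+|+|b|\le C\eps .
\end{equation}

Put $E(\ell)=\eps e^{-\kappa\ell}$. The moves do not depend on $\ell_*$. Hence Proposition \ref{PG} and \eqref{W} give, for every $\ell_*\in[\bar\ell,0]$,
\begin{equation}\label{loc}
\sum_{\text{weak fronts with }\ell\ge\ell_*-1}|\alpha|\le CE(\ell_*),\qquad
\sum_{\text{moves with }\ell\ge\ell_*-1}|\Delta s|\le CE(\ell_*).
\end{equation}
The first sum refers to any one configuration, and the second to the whole sequence of moves.

\begin{lemma}\label{Lpos}
The approximate solution is defined for all $t>0$. It satisfies the estimates in Theorem \ref{T1}(a).
\end{lemma}

\begin{proof}
Let $s_i$ be the current strength of the $i$th strong front, or zero if it has disappeared. Put $\ell_j=-js^0$, so that $\ell_J=\bar\ell$. The \emph{index} of a state is the number of the nearest strong front below it, or $J$ if there is none. A state of index $j$ satisfies
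\begin{equation}\label{idx}
|\ell-\ell_j|+|S|+|b|\le C\eps+\sum_{i<j}|s_i-s^0|+C\sum_{\text{weak fronts above}}|\alpha| .
\end{equation}
By \eqref{loc} with $\ell_*=\bar\ell$, the right side is at most $C\Lambda$, in every configuration. Therefore all fronts above a state of index $j$, and all earlier moves involving a strong front $i<j$, have $\ell\ge\ell_j-1$. We may now use \eqref{loc} with $\ell_*=\ell_j$. It bounds the right side of \eqref{idx} by $CE(\ell_j)$.

By \eqref{f}, the values of $\mu,\nu,c$ in this state differ from those of $U^*(\ell_j)$ by $O(e^{\kappa\ell_j}E(\ell_j))=O(\eps)$. By \eqref{TV}, the same is true of $\theta$ and $q$. Hence the $j$th strong front always has direction $\Phi(\ell_j)+O(\eps)$, and the boundary has direction $\theta_-+O(\eps)$. Since the $j$th strong front starts at $O$, it stays in the sector $|\varphi-\Phi(\ell_j)|\le C\eps$.

Suppose the state at a point $z$ has index $j$. We claim that $|\ell_\bb(z)-\ell_j|\le CE(\ell_j)$. If $j<J$, then $\varphi\ge\Phi(\ell_j)-C\eps$, and \eqref{Phi} gives $\ell_\bb\ge\ell_j-CE(\ell_j)$. If $j=J$, this inequality is trivial. For the upper bound, let $i$ be the nearest strong front above $z$. The fronts numbered between $i$ and $j$ have disappeared, so $\ell_i-\ell_j\le\delta+CE(\ell_j)$. Since $\varphi\le\Phi(\ell_i)+C\eps$ and $\delta\le\eps$, we get $\ell_\bb\le\ell_j+CE(\ell_j)$. If there is no such $i$, then $-\ell_j\le CE(\ell_j)$, and we use $\ell_\bb\le0$.

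The claim and \eqref{idx} give the estimates in (a), together with $|\theta-\theta_\bb|\le C\eps$, for as long as the construction continues. By \eqref{dir}, every front then makes an angle at most $\mu_++C\Lambda<\pi/2$ with $\nabla T=\uu_\bb$, and so does the boundary. Thus transversality holds with a fixed margin and cannot be lost. There are only finitely many moves, so the construction continues for all $t$.
\end{proof}

\section{Existence of Entropy Solutions}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}(a),(b)]
Extend $U^\delta$ to $\Sigma$ as in Definition \ref{def}. It jumps across the fronts and across the boundary. For each simplified collision, it also jumps across the arc of $\Gamma_t$ between the collision point and the boundary, by $O(|\omega(0)|)$. Such collisions have $n\ge N$. So Lemma \ref{Lint} and Proposition \ref{PG}(iii) give
\begin{equation}\label{rot}
\sum_{\text{simplified collisions}}|\omega(0)|\le C2^{-N}\Lambda .
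\end{equation}
At each time the total strength of the fronts is at most $|\bar\ell|+1$, and the fronts are uniformly transversal to $\Gamma_t$. Hence the functions $U^\delta$ are bounded in $L^\infty$ and in $BV$ on bounded parts of $\Sigma$, uniformly in $\delta$ and $N$. Let $\delta\to0$ and $N\to\infty$. Along a subsequence, $U^\delta\to U\in BV_{\rm loc}$ almost everywhere and $g^\delta\to g$ locally uniformly.

Insert $U^\delta$ and $U_0^\delta$ in the two expressions of Definition \ref{def} and integrate by parts. The boundary and the $2$-fronts contribute nothing. Shocks satisfy the jump conditions and the entropy inequality exactly. A rarefaction front $\alpha$ joins two states on a rarefaction curve and has the characteristic direction of one of them. So the normal components of $\mathcal F$ and $\rho S\uu$ jump across it by $O(\alpha^2)$. By Proposition \ref{PG}(ii), these errors add up to at most $C_{\bar p}\delta$ per unit time. The contribution of the arcs tends to zero by \eqref{rot}. Therefore $(U,g)$ is an entropy solution.

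Part (a) follows from Lemma \ref{Lpos}. For almost every $t$ we have $U^\delta\to U$ almost everywhere on $\Gamma_t$. The upper bounds in (b) then follow from \eqref{TV} by lower semicontinuity. The lower bound for $\TV_{\Gamma_t}p$ holds because $p=\bar p$ at the lower end of $\Gamma_t$, while $p\ge1-C\eps$ near the upper end by (a).
\end{proof}

\begin{remark}
The function $T$ was used only to order the moves and to ensure transversality. Suppose that $u_\bb>c_\bb$, as in \cite{DY}. Then one may use $x$ instead of $T$, after decreasing $\eps_0$ according to $\min(u_\bb-c_\bb)$. This gives (b) on vertical lines.
\end{remark}

\section{Relative Energy and the Far Field}\label{S6}

In this section $0\le\bar p\le1$, and $(U,g)$ is any entropy solution satisfying \eqref{class}. The constant $\eta_0$ is fixed below, independently of $K$ and $\bar p$.

A \emph{reference flow} is a locally Lipschitz isentropic flow $\tilde U$, with $\tilde\rho=\Theta^{1/(\gamma-1)}$, $\tilde p=\tilde\rho\,\Theta$ and $\tilde c^2=\gamma\Theta$. More precisely, $\tilde\uu$ and $\Theta\ge0$ are locally Lipschitz and satisfy
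\begin{equation}\label{ref}
(\tilde\uu\cdot\nabla)\tilde\uu=-\tfrac\gamma{\gamma-1}\nabla\Theta,\qquad \tilde\uu\cdot\nabla\Theta=-(\gamma-1)\Theta\dv\tilde\uu .
\end{equation}
We also require $\tilde p\ge\bar p$ and $|\tilde\uu-\uu_\bb|+|\tilde c-c_\bb|\le\eta_0$. The background solution is a reference flow. Put
\begin{gather*}
\ww=\uu-\tilde\uu,\qquad \mathcal H=p-\Theta\rho(S+\gamma)+(\gamma-1)\tilde p,\\
\mathcal E=\tfrac12\rho|\ww|^2+\frac{\mathcal H}{\gamma-1},\qquad \JJ=\mathcal E\uu+(p-\tilde p)\ww .
\end{gather*}
Outside $\Omega_g$ we have $\JJ=(\tilde p-\bar p)\tilde\uu$. Expanding,
\[
\JJ=\rho B\uu-(\rho\uu\otimes\uu+p\,\mathrm{Id})\tilde\uu+\Big(\frac{|\tilde\uu|^2}2-\frac{\gamma\Theta}{\gamma-1}\Big)\rho\uu-\frac\Theta{\gamma-1}\rho S\uu+\tilde p\,\tilde\uu .
\]
So Definition \ref{def} and \eqref{ref} give, in the sense of distributions,
\begin{equation}\label{rel}
\dv\JJ\le\mathcal R:=-\rho\,\ww\cdot(\ww\cdot\nabla)\tilde\uu-\mathcal H\dv\tilde\uu-\frac{\rho S}{\gamma-1}\,\ww\cdot\nabla\Theta .
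\end{equation}
The boundary term on $x=0$ is given by the value $\JJ_0$ of $\JJ$ at $U=U_0$.

\begin{lemma}\label{Lrel}
\begin{enumerate}
\item[(i)] $\mathcal H\ge\Theta\rho S^2/(4\gamma)$. If $\tilde U=U_\bb$, then $\mathcal R\le0$.
\item[(ii)] For every $a>0$ there is $C_a$ such that, in $\Omega_g$ and for every unit vector $\nn$,
\[
\JJ\cdot\nn\ge\big(\uu\cdot\nn-(1+a)\tilde c-C_a|\ww|\big)\,\mathcal E .
\]
\item[(iii)] If $\eta_0$ is small, then $|\JJ|\simeq\mathcal E$ in $\Omega_g$. Moreover $\JJ\cdot\nn\ge C^{-1}|\JJ|$, both inside and outside $\Omega_g$, whenever $|\nn-\uu_\bb/q_\bb|\le\eta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Young's inequality, $p+(\gamma-1)\tilde p\ge\gamma p^{1/\gamma}\tilde p^{1-1/\gamma}=\gamma\Theta\rho e^{S/\gamma}$. Hence $\mathcal H\ge\gamma\Theta\rho(e^{S/\gamma}-1-S/\gamma)$. Since $S\ge-1$, this gives the first claim. Let $\tilde U=U_\bb$. Outside the fan $\mathcal R=0$. Inside it, \eqref{fan} and \eqref{ref} give
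\[
\mathcal R=-\dv\uu_\bb\Big(\rho(\ww\cdot e_\varphi)^2+\frac{c_\bb}\gamma\rho S\,\ww\cdot e_\varphi+\mathcal H\Big).
\]
The bracket is nonnegative by the first claim. This proves (i).

For (ii) it suffices to show that
\begin{equation}\label{pw}
|p-\tilde p|\,|\ww|\le\big((1+a)\tilde c+C_a|\ww|\big)\mathcal E .
\end{equation}
If $\tilde p=0$, this holds because $\mathcal H=p$. Otherwise $\mathcal H=\tilde p\,H(p/\tilde p,\rho/\tilde\rho)$, where
\[
H(X,Y)=X-Y\log X+\gamma Y\log Y-\gamma Y+\gamma-1 .
\]
This function is strictly convex and has its minimum $0$ at $(1,1)$. Its Hessian form there is $\xi_1^2-2\xi_1\xi_2+\gamma\xi_2^2\ge\frac{\gamma-1}\gamma\xi_1^2$. So in a small disc about $(1,1)$, depending on $a$,
\[
(1+a)\mathcal E\ge\frac{\tilde\rho|\ww|^2}2+\frac{(p-\tilde p)^2}{2\tilde\rho\tilde c^2}\ge\frac{|p-\tilde p||\ww|}{\tilde c}.
\]
Outside this disc, convexity gives $|X-1|\le C_aH$, that is, $|p-\tilde p|\le C_a\mathcal H$. This proves \eqref{pw}.

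For (iii), note that $q_\bb\ge u_+>c_+\ge c_\bb$. Fix $a$ with $(1+a)c_+<u_+$, and then take $\eta_0$ small. In $\Omega_g$ use (ii) and \eqref{pw}. Outside $\Omega_g$ use $\JJ=(\tilde p-\bar p)\tilde\uu$.
\end{proof}

We now fix $\eta_0$. We also fix $a_0>0$ so small that the gradient of $T_1=T+a_0r$ has a direction allowed in (iii).

\begin{lemma}\label{Len}
Let $\tilde U$ be a reference flow on $\{0\le T<t_*\}$ which equals $U_\bb$ near $O$ and near the lower edge of $\Sigma$. For every $Y>0$ and almost every $t<t_*$,
\begin{equation}\label{en}
\int_{\Gamma_t\cap\{T_1<Y\}}|\JJ|\le C\int_0^{Y/a_0}|\JJ_0|\dd y+C\int_{\{T<t,\ T_1<Y\}}\max\{\mathcal R,0\}.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{rel} with $\psi_1(T)\psi_2(T_1)$, where $\psi_1,\psi_2$ are nonincreasing Lipschitz approximations to the indicator functions of $(-\infty,t)$ and $(-\infty,Y)$. A cutoff near the lower edge of $\Sigma$ costs nothing, since $\JJ=0$ there. A cutoff near $O$ has vanishing cost, since $\JJ$ is bounded and $\mathcal R\le0$ there. By Lemma \ref{Lrel}(iii), the term containing $\psi_2'$ has a favorable sign, and the term containing $\psi_1'$ controls the left side of \eqref{en}.
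\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(c)]
For small $\eps_0$, part (a) implies \eqref{class} with $K=1$. Take $\tilde U=U_\bb$. Then $\mathcal R\le0$ and $|\JJ_0|\le C|U_0-U_+|^2$. By (a), $|U-U_\bb|^2\le C_{\bar p}|\JJ|$ in $\Omega_g$. Apply \eqref{en} with $Y=C\lambda$ and integrate over $0<t<C\lambda$. This gives the inequality.

Suppose that $U_0(y)\to U_+$. Let $g_\infty$ be a locally uniform limit of $g(\lambda\,\cdot)/\lambda$ along a sequence $\lambda\to\infty$. Conservation of mass passes to the limit and gives $\dv(\rho_\bb\uu_\bb\mathbf 1_{\Omega_{g_\infty}})=0$. So $\uu_\bb$ is tangent to the limiting boundary. This boundary lies in $|\varphi-\theta_-|\le C_0\eps$. Since $\Phi(\bar\ell)-\theta_-\simeq\bar p^{\,\kappa}$ and $\eps_0$ is small, $\uu_\bb$ has the constant direction $\theta_-$ there. Hence $g_\infty=0$.
\end{proof}

\section{Optimality of the Threshold}\label{S7}

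We construct a continuous flow that develops a jump at one point. We then show that no solution satisfying \eqref{class} can be continued past that point.

\subsection{A focusing compression wave}

\begin{lemma}\label{Lfoc}
Let $0<\tau_0\le C^{-1}$, $\bar p<p_l<1$ and $U_l=U^*(\log p_l)$. Let $U_r$ be the state with $S=0$, $B=B_+$ and
\begin{equation}\label{Ur}
\theta_l-\theta_r=\nu_l-\nu_r=\tau_0/2 .
\end{equation}
There are a point $z_*$ with $U_\bb(z_*)=U_l$ and a reference flow $\tilde U$ on $\{0\le T<t_*\}$, where $t_*=T(z_*)$, such that:
\begin{enumerate}
\item[(i)] $\tilde U(0,\cdot)$ is Lipschitz, has $B=B_+$, and satisfies $\|\tilde U(0,\cdot)-U_+\|_{BV}\le C\tau_0$;
\item[(ii)] $\tilde U=U_\bb$ near $O$ and below the ray from $O$ through $z_*$, and $\tilde p\ge p_l$ wherever $\tilde U\ne U_\bb$;
\item[(iii)] $\tilde U$ extends continuously to $\Gamma_{t_*}\setminus\{z_*\}$, and tends to $U_r$ as $z\to z_*$ along $\Gamma_{t_*}$ from above.
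\end{enumerate}
\end{lemma}

\begin{proof}
Describe the states with $S=0$, $B=B_+$ by the Riemann invariants $\tau=\nu_+-\theta-\nu$ and $Z=\theta-\nu$. A Lipschitz field of such states solves \eqref{euler} if $\tau$ is constant along the direction $\lambda_1=\theta-\mu$ and $Z$ is constant along $\lambda_3=\theta+\mu$; see \cite{CF}. The derivatives of $\uu,c,\lambda_1,\lambda_3$ with respect to $(\tau,Z)$ are bounded, by \eqref{f}, and
\[
\partial_Z\lambda_3=-\partial_\tau\lambda_1=k:=\tfrac12\Big(1-\frac{\mathrm d\mu}{\mathrm d\nu}\Big)>0 .
\]
In these coordinates $U_+=(0,Z_+)$, $U_l=(0,Z_l)$ and $U_r=(\tau_0,Z_l)$, with $Z_l<Z_+$.

On the rectangle $[0,\tau_0]\times[Z_l,Z_+]$ we seek the position $z(\tau,Z)$ of each state, with
\[
z_Z=-A_1e^{i\lambda_1},\qquad z_\tau=A_3e^{i\lambda_3}.
\]
These equations are compatible exactly when
\begin{equation}\label{hod}
\partial_\tau A_1=\frac k{\sin2\mu}(A_3-A_1\cos2\mu),\qquad \partial_ZA_3=\frac k{\sin2\mu}(A_1-A_3\cos2\mu).
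\end{equation}
On $\tau=0$ we prescribe a $1$-characteristic of the fan: $z=r(Z)e^{i\lambda_3}$, with $r'=-kr\cot2\mu$ and $r(Z_+)=1$. There $A_1=kr/\sin2\mu>0$. On $Z=Z_l$ we prescribe $A_3=0$, so this whole side is mapped to one point $z_*$.

This linear Goursat problem has a smooth solution. After the diagonal terms are removed by integrating factors, \eqref{hod} becomes a Volterra system with positive kernels. Picard iteration then shows that $A_1>0$ everywhere and that $A_3>0$ for $Z>Z_l$.

For $Z_l<Z\le Z_+$, let $\mathcal K_Z$ be the curve consisting of three pieces:
\begin{itemize}
\item the segment from $O$ to $z(0,Z)$, carrying the state $(0,Z)$;
\item the arc $z(\tau,Z)$, $0\le\tau\le\tau_0$, carrying the states $(\tau,Z)$;
\item the half-line $z(\tau_0,Z)+se^{i\lambda_3(\tau_0,Z)}$, $s\ge0$, carrying the state $(\tau_0,Z)$.
\end{itemize}
All tangent directions of $\mathcal K_Z$ are within $C\tau_0$ of $\lambda_3(0,Z)$. Hence so is the polar angle of each of its points. The velocity and sound speed assigned to a point therefore differ by $O(\tau_0)$ from those of $U_\bb$ at that point. In particular, $T$ increases in both characteristic directions.

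On the three pieces, the component of $\partial_Zz$ along $ie^{i\lambda_3}$ equals $k|z|$, $A_1\sin2\mu$ and $A_1\sin2\mu+ks$, respectively. It is positive. So the curves $\mathcal K_Z$ meet each $\Gamma_t$ in strictly increasing order. As $Z\to Z_l$ the arcs shrink to $z_*$. Thus, in $\{T<t_*\}$, the curves simply cover the region between the ray through $z_*$ and $\mathcal K_{Z_+}$. For $t<t_*$, the arcs meeting $\{T\le t\}$ have $Z$ bounded away from $Z_l$, so the Jacobian $A_1A_3\sin2\mu$ is bounded below on them. This defines a locally Lipschitz solution $\tilde U$ in that region. Below the ray we put $\tilde U=U_\bb$.

Above $\mathcal K_{Z_+}$ we use a simple $1$-wave. We assign the state $(\tau,Z_+)$ to the segment $z(\tau,Z_+)-se^{i\lambda_1}$, $s\ge0$, continued until it reaches the $y$-axis. The $\tau$-derivative of this point has component $A_3\sin2\mu+ks>0$ along $ie^{i\lambda_1}$, so the segments do not meet. Below them we put $U_+$, and above them the state $(\tau_0,Z_+)$. This gives (i). All the states used above the ray have $\nu\le\nu_l$, which gives (ii).

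Finally, $T(z(\tau_0,Z))<t_*$ for $Z>Z_l$, because $A_1>0$. So each $\mathcal K_Z$ meets $\Gamma_{t_*}$ on its third piece, where the state is $(\tau_0,Z)$. This gives (iii).
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Put
\[
m_K=\Big(\frac{\gamma+1}{\gamma-1}\Big)^{\gamma/2}e^{K/2},\qquad \tau_0=\frac\eps{C_2},\qquad p_l^{\,\kappa}=\frac{\tau_0}{C_3m_K},
\]
where $C_2,C_3$ are large constants depending only on $\gamma$ and $U_+$. If $C_1$ is large and $\eps_1$ is small, then $\bar p<p_l<1$ and Lemma \ref{Lfoc} applies.

Fix $Y>T_1(z_*)$. Let $U_0=\tilde U(0,\cdot)$ on $(0,Y/a_0]$. Beyond this interval let $U_0$ return to $U_+$, in a Lipschitz manner, along the curve $Z=Z_+$. For large $C_2$ we have $\|U_0-U_+\|_{BV}\le\eps$. The problem is invariant under dilations, so the support of $U_0-U_+$ can afterwards be moved into $(0,1)$. Suppose that $(U,g)$ is an entropy solution with these data, with $U\in BV_{\rm loc}(\Sigma)$, and satisfying \eqref{class}.

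\medskip\noindent\emph{Step 1: $U=\tilde U$ before the focus.}
Fix $t<t_*$ and work in $\{T<t,\ T_1<Y\}$. Almost everywhere on $\{\tilde U=U_\bb\}$ we have $\mathcal R\le0$. Elsewhere $\nabla\tilde U$ is bounded and $\tilde p\ge p_l>\bar p$. There $\mathcal R\le C'|\JJ|$, with $C'$ depending on $\tilde U$, $t$ and $\bar p$. In $\Omega_g$ this follows from Lemma \ref{Lrel}(i),(iii). Outside $\Omega_g$ it holds because $|\JJ|\ge(p_l-\bar p)|\tilde\uu|$.

Since $\JJ_0=0$ on $(0,Y/a_0)$, Lemma \ref{Len} and Gronwall's inequality give $\JJ=0$. Where $\tilde p>\bar p$, the equality $\JJ=0$ forces $U=\tilde U$. Hence $U=\tilde U$ almost everywhere in $\{T<t_*\}$ near $z_*$.

\medskip\noindent\emph{Step 2: a bound on the direction of jumps.}
Consider a jump satisfying the Rankine--Hugoniot conditions, with a value of $U_\bb$ of positive density on one side and a trace of $U$ on the other. Let $M_n$ be the Mach number of the normal component of $\uu_\bb$. If $M_n>1$, the shock relations show that the other state satisfies
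\[
\frac p{p_\bb}=\frac{2\gamma M_n^2-\gamma+1}{\gamma+1}\ge M_n^2,\qquad \frac\rho{\rho_\bb}<\frac{\gamma+1}{\gamma-1}.
\]
Since $S\le K$, we conclude that $M_n\le m_K$ in all cases.

\medskip\noindent\emph{Step 3: a wedge behind the focus is undisturbed.}
Define a small angle $\beta_0>0$ and a unit vector $\nn$ by
\begin{equation}\label{n}
\nn=ie^{i(\theta_l-\beta_0)},\qquad \uu_l\cdot\nn=q_l\sin\beta_0=3m_Kc_l=\frac{3\sqrt\gamma\,\tau_0}{C_3}.
\end{equation}
Near $z_*$ we use the smooth coordinates $t=T(z)$ and $\xi=\nn\cdot(z-z_*)$. We stay in a neighborhood where Step 1 applies, $p_\bb>\bar p$, and $\uu_\bb\cdot\nn>2m_Kc_\bb$. Fix $A$ so large that the gradients of $At\pm\xi$ have directions allowed in Lemma \ref{Lrel}(iii). We claim that, for small $\eta>0$,
\begin{equation}\label{wedge}
U=U_\bb\quad\text{a.e. in }\ \mathcal W=\{t>t_*,\ A(t-t_*)-\eta<\xi<0\}.
\end{equation}

We use the following facts about sections of $BV$ functions \cite[\S3.11, in particular Theorem 3.108]{AFP}. For almost every $\xi_0$, the restriction of $U$ to the line $\mathcal L=\{\xi=\xi_0\}$ has locally bounded variation and equals both traces of $U$ on $\mathcal L$. Each discontinuity of this restriction is an approximate jump point of $U$. The Rankine--Hugoniot conditions hold at all jump points outside a set of zero length, and almost every $\mathcal L$ misses that set. Also, $\JJ$ is a continuous function of $U$ on the closure of the range of $U$, because $S$ is bounded. So $\JJ$ inherits the traces of $U$.

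Fix such a $\xi_0\in(-\eta,0)$, and take $U_\bb$ as the reference flow, so that $\dv\JJ\le0$. Integrate this inequality over the sets $\mathcal W\cap\{\xi<\xi_0,\ t<t''\}$. No flux enters through $t=t_*$, by Step 1 and Lemma \ref{Lfoc}(ii). The outward flux through the lower side is nonnegative. By Lemma \ref{Lrel}(iii), applied on $t=t''$, we obtain for every $t'$:
\begin{equation}\label{impl}
\JJ\cdot\nn\ge0\text{ on }\mathcal L\cap\{t_*<t<t'\}\quad\Longrightarrow\quad U=U_\bb\text{ in }\mathcal W\cap\{\xi<\xi_0,\ t<t'\}.
\end{equation}

Let $t'\ge t_*$ be maximal such that $U=U_\bb$ on $\mathcal L\cap\{t_*<t<t'\}$. Suppose that $t'<t_*+(\xi_0+\eta)/A$, and let $z'$ be the point $(t',\xi_0)$. By \eqref{impl}, or by Step 1 if $t'=t_*$, we have $U=U_\bb$ near $z'$ in the quadrant $\{t<t',\ \xi<\xi_0\}$.

Suppose that $U|_{\mathcal L}$ jumps at $z'$. One of the two states of the jump is then $U_\bb(z')$. By Step 2, the sine of the angle between the jump line and $\uu_\bb$ is at most $m_Kc_\bb/q_\bb$. For $\mathcal L$ the corresponding sine exceeds $2m_Kc_\bb/q_\bb$. Hence the upstream half of the jump line points into the interior of the quadrant. Both states of the jump must then equal $U_\bb(z')$, which is impossible.

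So $U|_{\mathcal L}$ is continuous at $z'$, with value $U_\bb(z')$. By Lemma \ref{Lrel}(ii) with $a=\frac12$, we have $\JJ\cdot\nn\ge0$ on $\mathcal L$ slightly beyond $t'$. By \eqref{impl}, the trace of $U$ on $\mathcal L$ equals $U_\bb$ slightly beyond $t'$. This contradicts maximality. Thus $U=U_\bb$ on $\mathcal L\cap\mathcal W$ for almost every $\xi_0$, which proves \eqref{wedge}.

\medskip\noindent\emph{Step 4: the contradiction.}
Now take the constant state $U_r$ as the reference flow near $z_*$. Denote the relative flux by $\JJ_r(U)$, so that $\dv\JJ_r(U)\le0$. Integrate over the closed triangle
\[
\{t\ge t_*,\ \xi\ge0,\ A(t-t_*)+\xi\le\eta'\},\qquad 0<\eta'<\eta,
\]
using exterior traces. The flux through $t=t_*$ is $o(\eta')$, by Step 1 and Lemma \ref{Lfoc}(iii). The outward flux through the oblique side is nonnegative. On $\xi=0$ the outward normal is $-\nn$, and the exterior trace is $U_\bb$ by \eqref{wedge}. Dividing by $\eta'$ and letting $\eta'\to0$, we get
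\begin{equation}\label{last}
0\le\JJ_r(U_l)\cdot\nn=\mathcal E\,\uu_l\cdot\nn-(p_r-p_l)(\uu_l-\uu_r)\cdot\nn ,
\end{equation}
where $\mathcal E$ is the energy of $U_l$ relative to $U_r$.

By \eqref{Ur} and \eqref{f}, $p_r^\kappa-p_l^\kappa\simeq\tau_0$. For large $C_3$ it follows that $p_r^\kappa\simeq\tau_0$ and $p_l\le p_r/2$. Since $|\uu_l-\uu_r|\le C\tau_0$,
\[
\mathcal E\le C\rho_r\tau_0^2+Cp_r\le Cp_r .
\]
By \eqref{n}, $\beta_0\le\tau_0/4$ for large $C_3$. Hence $\uu_r\cdot\nn=q_r\sin(\beta_0-\tau_0/2)\le-C^{-1}\tau_0$. The right side of \eqref{last} is therefore at most
\[
p_r\tau_0\Big(\frac C{C_3}-\frac1C\Big),
\]
with $C$ independent of $C_3$. This is negative when $C_3$ is large. The contradiction proves Theorem \ref{T2}.\qed

\end{document}
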